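# The parabolic differential module of an arbitrary braid: conjugacy invariance and the circle at infinity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Spendlove and Vandervorst associate a poset graded differential vector space with a positive braid without fixed strands, and show that it is invariant under positive conjugacy. We construct this *parabolic differential module* for every braid, over the integers and for any number of free strands. We prove that it is an invariant of the conjugacy class, even as a filtered stable homotopy type. The grading is by isotopy classes of relative braids; an example shows that the original grading by positive classes is not a conjugacy invariant. For one free strand we compute the homology of every graded piece from the action of the braid on the circle at infinity. This homology is always torsion free.

## 1. Prelude

A parabolic flow can remove crossings from a braid diagram, but it cannot create them. If a skeleton $y$ is kept fixed and a free strand $x$ moves, the phase space therefore splits into an ordered family of relative braid classes, each with a Conley index, cf. [GVV]. Spendlove and Vandervorst assemble these indices, and the connecting maps between them, into the parabolic differential module. Their main result is that this module depends only on the positive conjugacy class of the skeleton, cf. [SV, Thm. 5.34].

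In that result the skeleton is positive and *proper*, i.e. its permutation has no fixed points. There is one free strand, and the coefficients lie in a field. In [SV, Sect. 6.4] the authors propose, with Floer theory in mind, to define such a module for all braids and to prove conjugacy invariance. The earlier theories for non-positive braids are braid Floer homology [BGVW] and the reduction to positive braids by full twists [CV]. Both treat one proper relative class at a time, and so contain no differential between classes. We construct the module by combinatorial means, with none of the above restrictions.

### 1.1. Conjugacy invariance

Let $\beta$ be any element of the braid group $\mathscr B_m$. Consider $n$ free strands that close up according to a permutation $\theta\in S_n$. Their isotopy classes in the complement of the closed braid form a poset $\mathsf P_\theta(\beta)$, ordered by crossing changes. We construct a $\mathsf P_\theta(\beta)$-graded complex of free abelian groups $\mathscr A_\theta(\beta)$ with the following two properties.

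* For every $\eta\in\mathscr B_m$ there is a filtered chain homotopy equivalence
$$\mathscr A_\theta(\beta)\simeq\mathscr A_\theta(\eta^{-1}\beta\eta).$$
It comes from a filtered stable equivalence of spaces, cf. Theorem 3.5.
* If $n=1$ and $\beta$ is positive and proper, then over a field $\mathscr A_\theta(\beta)$ is equivalent to the differential module of [SV], graded by isotopy classes, cf. Corollary 4.3.

A change of grading is necessary. The conjugate braids $\sigma_1^3\sigma_3\sigma_5$ and $\sigma_1\sigma_3^3\sigma_5$ have different phase diagrams in the sense of [SV], cf. Proposition 6.1.

Three ingredients of the construction have precedents. Mixing positive and negative steps goes back to Le Calvez's compositions of twist maps [LC]. Sequences of chambers filtered by length define magnitude homology, cf. [HW, KL, Ko]. Hochschild homology of braid bimodules is a known source of conjugacy invariants, cf. [KS, AGW]. The step that makes them work here is a boundary condition at infinity, imposed once for each negative letter. It makes that letter inverse to the positive one, up to suspension.

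### 1.2. Parabolic homology

For $n=1$ a class $p$ determines a lift of the mapping class of $\beta$ to the universal cover of the punctured disc. The action of this lift on the circle at infinity gives a real number $\rho$, a surface $\Sigma_p$, and a part $\partial_+\Sigma_p$ of its boundary. Theorem 5.2 states that the homology of the graded piece at $p$ is
$$\vec H_q(p)\cong H_{q-2\lceil\rho\rceil+1}(\Sigma_p,\partial_+\Sigma_p;\mathbb Z).$$
This holds for all braids on at least two strands and all classes. It follows that the homotopy index of every class is stably a wedge of spheres, and that the connection matrix exists over $\mathbb Z$ and is unique up to filtered isomorphism.

The formula has the same shape as the computations of fixed point Floer homology by Gautschi [G] and Cotton-Clay [CC]. Its Euler characteristic is the Nielsen index formula, cf. [JWZ]. A relation between Hochschild homology and fixed point Floer homology is studied in [Kt]. Our proof does not use Floer theory.

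Standard tools are collected in the Appendix and are quoted as (H1)–(H3).

## 2. Relative braids as an ordered groupoid

### 2.1. Chambers and letters

Fix $m,n\ge1$ and $\theta\in S_n$. A vector $z\in\mathbb R^n$ describes $n+m$ points on a line: the *free* points $z^1,\dots,z^n$ and the *skeletal* points $1,\dots,m$. A *pair* consists of two of these points, not both skeletal. Each pair defines a *wall*, on which its two points coincide.

The walls cut $\mathbb R^n$ into relatively open *faces*, ordered by $F\le F'$ if $F\subset\operatorname{cl}F'$. The open faces are the *chambers*. A pair is *tied* in $F$ if $F$ lies on its wall. Put $Q=[1,m]^n$.

Let $\mathcal G$ be the following groupoid, cf. [D]. Its objects are the chambers. A morphism $C\to C'$ is a braid on $n+m$ strands that joins the position of $z^a$ in $C$ to the position of $z^a$ in $C'$, for every $a$. Products are read from left to right. Deleting the free strands defines $\pi\colon\mathcal G\to\mathscr B_m$. Let $\operatorname{cr}(g)$ be the signed number of crossings of $g$ that involve a free strand.

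Write $g\le g'$ if $g'$ arises from $g$ by finitely many replacements $g_1g_2\mapsto g_1\sigma^2g_2$, where $g_1,g_2\in\mathcal G$ and $\sigma$ is an Artin generator exchanging a pair. This relation is compatible with products. It is a partial order, since each replacement raises $\operatorname{cr}$ by two. The group $S_n$ acts on all these objects by renaming the free points.

**Definition 2.1.** The poset $\mathsf P_\theta(\beta)$ of *relative braid classes* consists of the morphisms $g\colon C\to\theta C$ with $\pi g=\beta$, modulo
$$g\sim h^{-1}g\,\theta(h),\qquad \pi h=1,$$
with the induced order. Taking $\pi h=\eta$ in this formula defines an isomorphism of posets $\eta_*\colon\mathsf P_\theta(\beta)\to\mathsf P_\theta(\eta^{-1}\beta\eta)$, which preserves $\operatorname{cr}$.

A positive braid is *simple* if any two of its strands cross at most once. Simple braids correspond bijectively to permutations. A *letter* is a symbol $s^+$ or $s^-$, with $s\in\mathscr B_m$ simple. The letters $1^+$ and $1^-$ are distinct. Let $s^+[C,C']$ be the unique simple morphism $C\to C'$ over $s$, and put
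$$s^-[C,C']=s^+[C',C]^{-1},\qquad [C,C']=1^+[C,C'].$$

Let $u$ be a letter. The signed number of crossings of the strands of a given pair in $u[C,Z]$ depends only on the side of the wall on which $Z$ lies. It takes two consecutive values, and we call the side with the smaller value the *low side* for $u[C,\cdot]$. Then
$$u[C,Z']=u[C,Z]\,[Z,Z']\quad\text{if $Z$ is on the low side of all walls separating $Z$ from $Z'$.}\tag{2.1}$$
Indeed, for $u=s^+$ no two strands cross twice on the right hand side. For $u=s^-$ the same argument gives $s^+[Z,C]=[Z,Z']\,s^+[Z',C]$. There is a mirror statement for $u[\cdot,C]$.

### 2.2. Two consecutive letters

Fix letters $u,v$ and chambers $C,C'$, and put
$$\gamma(Z)=u[C,Z]\,v[Z,C'].$$
For a pair $\omega$ of $Z$, let $\operatorname{cr}_\omega(Z)$ be the signed number of crossings of its strands in $\gamma(Z)$. A chamber is *lowest* if it minimizes every $\operatorname{cr}_\omega$, and *highest* if it maximizes every $\operatorname{cr}_\omega$.

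**Lemma 2.2.** *If $\operatorname{cr}_\omega(Z)\le\operatorname{cr}_\omega(Z')$ for all $\omega$, then $\gamma(Z)\le\gamma(Z')$. In particular, for all chambers $Z,Z'$,*
$$u[C,Z']\le u[C,Z]\,[Z,Z'],\qquad v[Z,C']\le[Z,Z']\,v[Z',C'].\tag{2.2}$$

*Proof.* A generic segment from $Z$ to $Z'$ crosses each separating wall once, so we may assume that $Z$ and $Z'$ are adjacent along the wall of $\omega$. By (2.1) and its mirror, $\gamma(Z')=u[C,Z]\,\sigma^j\,v[Z,C']$, where $\sigma$ exchanges $\omega$ and $j=\operatorname{cr}_\omega(Z')-\operatorname{cr}_\omega(Z)\in\{0,2\}$.

If $v=1^+$, then $C'$ is lowest. If $u=1^+$, then $C$ is lowest. This gives (2.2). ∎

For a down-set $D\subset\mathcal G(C,C')$ consider the open set
$$V_D=\{z\in\mathbb R^n\mid\gamma(Z)\in D\text{ for all chambers }Z\text{ with }z\in\operatorname{cl}Z\}.$$

**Lemma 2.3.**

1. *Let $Z_-$ be lowest. If $\gamma(Z_-)\in D$, then $V_D$ is star-shaped about every point of $Z_-$. Otherwise $V_D$ is empty.*
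2. *Let $Z_+$ be highest. If $\gamma(Z_+)\in D$, then $V_D=\mathbb R^n$. Otherwise the inclusion $V_D\setminus Q\subset V_D$ is a weak equivalence.*

*Proof.* Fix $c\in\mathbb R^n$ and $t>0$, and let $z'=c+t(z-c)$ with $z\in V_D$. Given a chamber $Z'$ with $z'\in\operatorname{cl}Z'$, choose a generic point of $Z'$ close to $z'$. Its preimage under this homothety lies in a chamber $Z$ with $z\in\operatorname{cl}Z$.

(1) Take $c\in Z_-$ and $t\le1$. A wall separating $Z$ from $Z'$ has $Z_-$ on the side of $Z'$. Hence $\gamma(Z')\le\gamma(Z)$ by Lemma 2.2, and $z'\in V_D$. Since $\gamma(Z_-)$ is the least value of $\gamma$, both claims follow.

(2) The first claim holds because $\gamma(Z_+)$ is the greatest value of $\gamma$. Clamping all coordinates to $[1,m]$ preserves closed chambers, so there is a point $c\in Q\cap\operatorname{cl}Z_+$. For $t\ge1$, a wall separating $Z$ from $Z'$ has $Z_+$ on the side of $Z$, so again $z'\in V_D$.

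The dilations about $c$ therefore preserve $V_D$. They also preserve the complement of the convex set $Q$. If $\gamma(Z_+)\notin D$, then $c\notin V_D$, and the dilations push every compact subset of $V_D$ out of $Q$. ∎

Consider the following four *moves* $uv\rightsquigarrow u'$:
$$\text{(a) } s^+t^+\rightsquigarrow(st)^+\ \ (st\text{ simple}),\qquad\text{(b) } s^-1^+\rightsquigarrow s^-,\qquad\text{(c) } s^-s^+\rightsquigarrow1^-,\qquad\text{(d) } s^+s^-\rightsquigarrow1^+.$$

**Lemma 2.4.** *In cases* (a)–(c) *there is a lowest chamber, and in case* (d) *there is a highest chamber. The value of $\gamma$ on it is $u'[C,C']$.*

*Proof.* (a) Two strands that are ordered differently in $C$ and $C'$ cross exactly once, for every $Z$. The relation "below at both ends" is a partial order on the $n+m$ strands. Since $st$ is simple, its restriction to the skeleton is contained in the linear order that the skeleton has between the two letters.

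The union of these two relations has no cycle, because a cycle could be shortened to one among skeletal strands. It therefore extends to a linear order, i.e. to a chamber $Z$. Strands that are ordered alike at both ends do not cross in $\gamma(Z)$. Thus $Z$ is lowest and $\gamma(Z)$ is simple.

(b) Take $Z=C'$.

(c), (d) Here $\operatorname{cr}_\omega$ vanishes identically unless the strands of $\omega$ are ordered differently in $C$ and $C'$. Choose generic points $c\in C$ and $c'\in C'$, and let $Z$ contain $\kappa(c'-c)$ for large $\kappa$. Then $Z$ orders the strands of every such pair as $C'$ does.

In case (c) this makes $Z$ lowest, and $s^+[Z,C]=s^+[Z,C']\,[C',C]$ gives $\gamma(Z)=[C',C]^{-1}$. In case (d) it makes $Z$ highest, and $s^+[C,Z]=[C,C']\,s^+[C',Z]$ gives $\gamma(Z)=[C,C']$. ∎

## 3. Discretization of arbitrary braids

### 3.1. The differential module of a word

Let $E$ be the simplicial set whose $k$-simplices are all sequences $\mathbf Z=(Z_0,\dots,Z_k)$ of chambers. Put $[\mathbf Z]=[Z_0,Z_1]\cdots[Z_{k-1},Z_k]$.

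A *region* is an intersection of open half-spaces bounded by walls; we allow $\mathbb R^n$ itself. For a family $\mathcal U$ of regions, let $E(\mathcal U)\subset E$ consist of the sequences that lie in a single member of $\mathcal U$. Let $\mathcal U^\infty$ consist of the regions on which a given non-empty set of free points lies above all other points, or below all other points. Their union is $\mathbb R^n\setminus Q$. Put $E^\infty=E(\mathcal U^\infty)$.

A *word* $w=u_1\cdots u_d$, with $d\ge1$, represents a braid $\beta$ in the evident way. Let $\nu(w)$ be its number of negative letters. The $i$-th *junction* is the position in front of $u_i$. It is called *open* if $u_i$ is negative.

A *multisimplex* $(\mathbf Z^1,\dots,\mathbf Z^d)$ is a choice of a simplex of $E$ at each junction. Its *label* is the class in $\mathsf P_\theta(\beta)$ of
$$[\mathbf Z^1]\;u_1[Z^1_{\rm last},Z^2_0]\;[\mathbf Z^2]\cdots[\mathbf Z^d]\;u_d[Z^d_{\rm last},\theta Z^1_0].\tag{3.1}$$
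Repeating a chamber does not change the label. By (2.2), deleting a chamber gives a smaller or equal label.

**Definition 3.1.** For a down-set $\alpha\subset\mathsf P_\theta(\beta)$, let $X_\alpha(w)$ be the following pointed $d$-fold simplicial set. Take a base point and all multisimplices with label in $\alpha$, and identify a multisimplex with the base point if $\mathbf Z^i\in E^\infty$ at some open junction $i$.

The *parabolic differential module* $\mathscr A_\theta(w)$ is the reduced normalized total chain complex of $X_{\mathsf P_\theta(\beta)}(w)$, with degrees lowered by $n\nu(w)$. It is graded by labels:
$$\mathscr A_\theta(w)=\bigoplus_pG_p\mathscr A_\theta(w).$$

Each factor $[Z,Z']$ with $Z\ne Z'$ adds at least one crossing. Hence only finitely many generators have crossing number below a given bound.

### 3.2. One junction

Fix $u,v,C,C'$ and $D$ as in Section 2.2. Let $E_D(\mathcal U)$ consist of the $\mathbf Z\in E(\mathcal U)$ with
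$$u[C,Z_0]\,[\mathbf Z]\,v[Z_k,C']\in D.$$
We write $E_D$ if $\mathcal U=\{\mathbb R^n\}$, and $E_D^\infty$ if $\mathcal U=\mathcal U^\infty$.

**Lemma 3.2.** *There is a zigzag of weak equivalences between $E_D(\mathcal U)$ and $V_D\cap\bigcup\mathcal U$. It is natural in $D$ and under refinement of $\mathcal U$.*

*Proof.* For a region $U$, let $I(U)$ be the bisimplicial set of all $(F_0\le\dots\le F_l;\mathbf Z)$, with faces and chambers in $U$, such that $(Z,\mathbf Z)\in E_D$ for every chamber $Z\ge F_0$. It projects to $E_D(U)$, and to the nerve of the poset of faces in $V_D\cap U$. All three constructions commute with intersections of regions. By (H1)–(H3) it suffices to show that both projections have contractible fibers.

Fix $\mathbf Z\in E_D(U)$. Its fiber is the nerve of the faces in $U\cap V_{D'}$. Here $V_{D'}$ is formed with the letters $u,1^+$, the chambers $C,Z_0$, and the down-set
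$$D'=\{g\mid g\,[\mathbf Z]\,v[Z_k,C']\in D\}.$$
The chamber $Z_0$ is lowest and $u[C,Z_0]\in D'$. By Lemma 2.3(1), $U\cap V_{D'}$ is star-shaped.

Now fix a chain $F_0\le\dots\le F_l$ in $V_D\cap U$. There is a chamber $Z^*\ge F_0$ that is not on the low side, for $u[C,\cdot]$, of any wall containing $F_0$. To obtain it, order each group of coinciding points of $F_0$ oppositely to the order of their strands in $C$ if $u$ is positive, and in the same way if $u$ is negative.

By (2.1), $u[C,Z^*]=u[C,Z][Z,Z^*]$ for all chambers $Z\ge F_0$. Hence $(Z^*,\mathbf Z)\in E_D$ implies $(Z,Z^*,\mathbf Z)\in E_D$, and therefore $(Z,\mathbf Z)\in E_D$. The fiber is thus $\{\mathbf Z\mid(Z^*,\mathbf Z)\in E_D(U)\}$. It contains the vertex $Z^*$, and it is contracted by the extra degeneracy $\mathbf Z\mapsto(Z^*,\mathbf Z)$. ∎

For a move $uv\rightsquigarrow u'$, the junction between $u$ and $v$ is open only in case (d). Accordingly, put $K=E_+$ and $K_D=(E_D)_+$ in cases (a)–(c). In case (d) put $K=E/E^\infty$ and $K_D=E_D/E_D^\infty$. Lemmas 2.3, 2.4 and 3.2 give the following.

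**Lemma 3.3.** *We have $K\simeq S^0$ in cases* (a)–(c), *and $K\simeq S^n$ in case* (d). *If $u'[C,C']\in D$, then $K_D\subset K$ is a weak equivalence. Otherwise $K_D$ is contractible.* ∎

### 3.3. Invariance

**Proposition 3.4.** *Let $w'$ arise from $w$ by a move $u_{i-1}u_i\rightsquigarrow u'$. Then there is a zigzag of weak equivalences between $X_\alpha(w)$ and $K\wedge X_\alpha(w')$, natural in $\alpha$.*

*Proof.* In all four moves $u'$ has the same sign as $u_{i-1}$. So the junctions of $w'$ are those of $w$ other than the $i$-th, and the same ones are open.

Let $\mathbf r$ be a multisimplex of $w'$ that is not identified with the base point. It determines the chambers $C,C'$ on the two sides of $u'$. Let $D(\mathbf r)\subset\mathcal G(C,C')$ be the down-set of morphisms that give a label in $\alpha$ when substituted for $u'[C,C']$ in (3.1). Thus $\mathbf r\in X_\alpha(w')$ if and only if $u'[C,C']\in D(\mathbf r)$.

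Let $X'_\alpha\subset X_\alpha(w)$ consist of the multisimplices whose part $\mathbf r$ away from junction $i$ lies in $X_\alpha(w')$. This is a multisimplicial subset, and
$$X_\alpha(w)\supset X'_\alpha\subset K\wedge X_\alpha(w').$$
If we fix the degrees at all junctions other than $i$, these inclusions become
$$\bigvee_{\mathbf r}K_{D(\mathbf r)}\ \supset\bigvee_{\mathbf r\in X_\alpha(w')}K_{D(\mathbf r)}\ \subset\bigvee_{\mathbf r\in X_\alpha(w')}K.$$
Both are weak equivalences by Lemma 3.3. Now apply (H1). ∎

**Theorem 3.5.** *Let $\beta,\eta\in\mathscr B_m$, $n\ge1$ and $\theta\in S_n$ be arbitrary, and let the words $w$ and $w'$ represent $\beta$ and $\eta^{-1}\beta\eta$. For some $r\ge0$ there is a zigzag of weak equivalences*
$$S^{n(r+\nu(w'))}\wedge X_\alpha(w)\ \simeq\ S^{n(r+\nu(w))}\wedge X_{\eta_*\alpha}(w'),$$
*natural in the down-set $\alpha$. Consequently $\mathscr A_\theta(w)$ and $\mathscr A_\theta(w')$ are filtered chain homotopy equivalent over $\eta_*$. Thus $\mathscr A_\theta(\beta):=\mathscr A_\theta(w)$ is an invariant of the conjugacy class of $\beta$.*

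*Proof.* Moving the last letter of a word to the front gives the isomorphism
$$(\mathbf Z^1,\dots,\mathbf Z^d)\mapsto(\theta^{-1}\mathbf Z^d,\mathbf Z^1,\dots,\mathbf Z^{d-1}).$$
On labels it induces the corresponding conjugation. By Proposition 3.4 it suffices to connect $w$ to $w'$ by such rotations, and by the moves and their inverses.

By (a) and (b), the letter $1^+$ may be inserted or deleted after any letter. Appending it and rotating, we may pass from any word $w$ to $1^+w$. By (d), $u1^-$ is equivalent to $u1^+1^-$, then to $u1^+$, and then to $u$. By (c) and (d), the subwords $s^-s^+$ and $s^+s^-$ may therefore be inserted or deleted after any letter.

Together with (a), these operations include a set of defining relations of $\mathscr B_m$. So any two words for the same braid are connected. Finally, let $v$ represent $\eta$, and let $\bar v$ be its formal inverse. Then $w$ is connected to $wv\bar v$, which rotates to $\bar vwv$.

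The statement about chain complexes follows from Lemma A.1(1). ∎

**Remark 3.6.** Positively conjugate positive words are connected by move (a) and rotations alone. In that case the proof only uses replacements $g_1g_2\mapsto g_1\sigma^2g_2$ with $g_1,g_2$ positive. Labels may then be taken to be positive conjugacy classes, ordered by these replacements. This gives invariance under positive conjugacy for that grading as well, over $\mathbb Z$, without properness and without suspension.

## 4. Cubical complexes and parabolic flows

Let $d\ge2$, which can be arranged by appending $1^+$. A *cell* is a product of faces $F=F^1\times\dots\times F^d\subset\mathbb R^{nd}$. The top cells are the vertices among the multisimplices, so they have labels. Let $|\alpha|$ be the union of the closed top cells with label in $\alpha$. Let $O\subset\mathbb R^{nd}$ consist of the points whose $i$-th component lies outside $Q$ for some open junction $i$.

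Extend the data periodically by $F^{i+d}=\theta F^i$ and $u_{i+d}=u_i$. A cell is *collapsed* if two strands are tied at all junctions $i\in\mathbb Z$. Let $L(F)$ be the unpointed multisimplicial set of all multisimplices whose chambers at junction $i$ are $\ge F^i$. Let $L_\alpha(F)$ be its part with labels in $\alpha$.

A class is *proper* for $w$ if it is not a label in $L(F)$ for any collapsed $F$. A multisimplex in $L(F)$ describes a diagram that can be shrunk onto a point of $F$. So every class whose diagrams cannot collapse is proper in this sense.

**Lemma 4.1.** *If $F$ is not collapsed, then $L(F)$ deformation retracts onto a vertex, by a homotopy that preserves every $L_\alpha(F)$. In particular, $L_\alpha(F)$ is contractible if $F\subset|\alpha|$, and is empty otherwise.*

*Proof.* If $F$ is not a top cell, then for some $i$ there is a pair tied in $F^i$ whose strands are not tied in $F^{i-1}$. Define a face $\hat F>F^i$ as follows. Order each group of coinciding points of $F^i$ as their strands are weakly ordered in $F^{i-1}$ if $u_{i-1}$ is positive, and oppositely if it is negative.

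For a chamber $Z\ge F^i$, let $\hat Z\ge\hat F$ be the chamber that orders the pairs tied in $\hat F$ as $Z$ does. A pair separating $\hat Z$ from $Z$ is tied in $F^i$ but not in $\hat F$. Hence (2.1) gives
$$u_{i-1}[C,Z]=u_{i-1}[C,\hat Z]\,[\hat Z,Z],\qquad[\hat Z',Z]=[\hat Z',\hat Z]\,[\hat Z,Z]$$
for all chambers $C\ge F^{i-1}$ and $Z,Z'\ge F^i$.

Replace the simplex $(Z_0,\dots,Z_k)$ at junction $i$ by $(\hat Z_0,\dots,\hat Z_j,Z_j,\dots,Z_k)$. For $j=0$ the label is unchanged, by the first identity. It does not increase with $j$, because
$$[\hat Z_j,Z_j]\,[Z_j,Z_{j+1}]\ge[\hat Z_j,Z_{j+1}]=[\hat Z_j,\hat Z_{j+1}]\,[\hat Z_{j+1},Z_{j+1}].$$
These simplices form a deformation retraction of $L(F)$ onto $L(F')$, where $F'$ has $\hat F$ in place of $F^i$. The cell $F'$ is not collapsed and has larger dimension, so we may iterate. ∎

**Theorem 4.2.** *Let $\alpha'\subset\alpha$ be down-sets such that all classes in $\alpha\setminus\alpha'$ are proper. Then $X_\alpha(w)/X_{\alpha'}(w)$ is weakly equivalent, naturally in the pair, to the mapping cone of*
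$$|\alpha'|\cup(|\alpha|\cap O)\hookrightarrow|\alpha|.$$

*Proof.* The open stars of the faces are regions that cover $\mathbb R^n$. The stars of the faces outside $Q$ cover $\mathbb R^n\setminus Q$ and refine $\mathcal U^\infty$. Apply Lemma 3.2 and (H1) to one junction at a time. This shows that
$$X^*_\alpha:=\bigcup_FL_\alpha(F)\Big/\bigcup_{F\subset O}L_\alpha(F)\longrightarrow X_\alpha(w)$$
is a weak equivalence.

Let $R_\alpha$ consist of the chains of cells $F_0\le\dots\le F_l$ together with a multisimplex in $L_\alpha(F_l)$, modulo those with $F_0\subset O$. For a multisimplex in $\bigcup_FL_\alpha(F)$, the cells $F$ such that $L(F)$ contains it have a greatest element. So do those among them that lie in $O$, if there are any. By (H1) and (H2), $R_\alpha\to X_\alpha^*$ is a weak equivalence.

Forgetting the multisimplex maps $R_\alpha/R_{\alpha'}$ to the nerve of the cells of $|\alpha|$, modulo the nerves for $|\alpha'|$ and $|\alpha|\cap O$. Over a chain with $F_0\not\subset O$, the source is $L_\alpha(F_l)_+/L_{\alpha'}(F_l)_+$. The target is $S^0$ if $F_l$ lies in $|\alpha|$ but not in $|\alpha'|$, and is a point otherwise.

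If $F_l$ is not collapsed, this map is a weak equivalence by Lemma 4.1. If $F_l$ is collapsed, then $L_\alpha(F_l)=L_{\alpha'}(F_l)$ by properness, and both sides are points. Now use (H1) and (H3). ∎

For $n=1$ we drop $\theta$ from the notation.

**Corollary 4.3.** *Let $n=1$ and let $\beta$ be a proper braid.*

1. *$\mathscr A(\beta)$ is filtered chain homotopy equivalent to a finite complex: the cellular complex of $[0,m+1]^d$ relative to the sides $x_i\in\{0,m+1\}$ with $i$ open, with degrees lowered by $\nu(w)$. A cell is graded by the least label of an adjacent top cell.*
2. *If $w$ is positive and $\mathbb K$ is a field, then $\mathscr A(\beta)\otimes\mathbb K$ is equivalent to the bi-graded differential module of* [SV], *with each generator graded by its class in $\mathsf P(\beta)$.*

*Proof.* No cell is collapsed, and the least label exists by Lemma 4.1. Apply Theorem 4.2 with $\alpha'=\varnothing$, push the coordinates outside $[1,m]$ to $0$ or $m+1$, and use Lemma A.1(1). This gives (1).

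If $w$ is positive, there are no open junctions. The complex in (1) is then the cubical complex of [SV, Sect. 5.3], with extremal strands at heights $0$ and $m+1$. There it is graded by the poset $\mathsf{SC}$ generated by comparing the crossing numbers of adjacent top cells, cf. [SV, Thm. 5.23]. The module of [SV] is the strict model of this complex, with the elements of $\mathsf{SC}$ grouped by positive conjugacy.

By Lemma 2.2, the label defines an order-preserving map $\mathsf{SC}\to\mathsf P(\beta)$, and the lap number of [SV] is $\operatorname{cr}/2$. Regrading along this map gives (2). ∎

## 5. Parabolic homology and the circle at infinity

In this section $n=1$ and $m\ge2$, and $\beta$ is arbitrary. Put $\vec H_*(p)=H_*(G_p\mathscr A(\beta))$.

### 5.1. Chords

Let $\mathbb D$ be the $(z,\zeta)$-plane, compactified by its circle of directions, with the points $(j,0)$, $1\le j\le m$, removed. Positive crossings are drawn as clockwise exchanges. For each chamber choose $z_C\in C$. The vertical line $\ell_C=\{z=z_C\}$ joins the north and south poles of $\partial\mathbb D$.

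Give $\mathbb D$ a hyperbolic metric with cusps at the punctures and geodesic boundary. Its universal cover compactifies to a closed disc $\overline{\mathbb D}$. We write the boundary of this disc as $\mathbb S=\mathbb R/\mathbb Z$, oriented counterclockwise. The lifts of $\partial\mathbb D$ form a dense family of open arcs in $\mathbb S$. Lifts of homeomorphisms extend to $\overline{\mathbb D}$, and isotopies rel $\partial\mathbb D$ do not change them on $\mathbb S$, cf. [HT]. Let $\Lambda\subset\mathbb R$ be the set of points over the two poles.

Fix a chamber $C_0$ and a lift $\tilde z_0$ of $(z_{C_0},0)$. Let $T_\eta$ be the set of morphisms over $\eta$ that start at $C_0$. Choose an isotopy $\phi_t$ of the disc, rel boundary, that moves the punctures along $\eta$, and put $f_\eta=\phi_1^{-1}$.

Let $h\in T_\eta$ end at $C$ and have free strand $x(t)$. The path $\phi_t^{-1}x(t)$ lifts to a path from $\tilde z_0$ to a point $\tilde z(h)$. Let $\ell(h)$ be the lift of $f_\eta(\ell_C)$ through $\tilde z(h)$. This identifies $T_\eta$ with the set of all lifts of the arcs $f_\eta(\ell_C)$.

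For $g\in\mathcal G(C_0,C_0)$, let $\tilde f_g$ be the lift of $f_{\pi g}$ that takes $\tilde z_0$ to $\tilde z(g)$. Then $\ell(gh)=\tilde f_g\ell(h)$, up to isotopy rel ends. The group $\Pi=\{g\in\mathcal G(C_0,C_0)\mid\pi g=1\}$ acts as the group of deck transformations.

A *chord* is a strictly increasing sequence $e=(e_j)_{j\in\mathbb Z}$ in $\Lambda$ with $e_{j+2}=e_j+1$. We also denote it by $(e_0,e_1)$. Put $e[i]_j=e_{j+i}$, and write
$$e\to e'\quad\text{if}\quad e_j\le e'_j<e_{j+1}\text{ for all }j.$$

**Lemma 5.1.** *There are chords $e(h)$, with $e(h)_0$ and $e(h)_1$ over the north and south ends of $\ell(h)$, with the following property. If $\pi(h^{-1}h')$ is simple, then*
$$e(h)\to e(h')[i]\iff i=0\text{ and }h^{-1}h'\text{ is simple}.$$
*Moreover, $\tilde f_g|_{\mathbb S}$ has a unique lift $\Phi_g\colon\mathbb R\to\mathbb R$ with $\Phi_ge(h)=e(gh)$ for all $h$.*

*Proof.* Let $h\in T_\eta$ and $h'\in T_{\eta s}$, with $s$ simple. After applying $f_\eta^{-1}$ we may assume that $\eta=1$. Realize $s^+[C,C']$ in three stages. First move each point vertically to the height equal to its horizontal displacement. Then apply the shear $(z,\zeta)\mapsto(z+t\zeta,\zeta)$, $0\le t\le1$. Finally move the points vertically back to the axis.

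The vertical motions preserve vertical lines. With the punctures in their displaced positions, the arcs $\ell(h')$ are therefore lifts of the slanted lines $z+\zeta=z_{C'}$, with their ends dragged clockwise along $\partial\mathbb D$ to the poles. The free strand of $s^+[C,C']$ pulls back to a path that follows $\ell_C$ to the slanted line, and then follows that line.

The two lines meet exactly once. Hence the slanted lift belonging to $h'$ meets $\ell(h)$ if and only if $h^{-1}h'$ is simple, and it then does so once, transversally. Let $a,b$ and $a',b'$ be the north and south ends of $\ell(h)$ and $\ell(h')$ in $\mathbb S$. We conclude:

(∗) If $h^{-1}h'$ is simple, then $a'\in[a,b)$ and $b'\in[b,a)$. Otherwise $a'$ and $b'$ lie in the same one of these two arcs.

Now choose $e(1)$. If $h^{-1}h'$ is an Artin generator, the requirement $e(h)\to e(h')$ determines either chord from the other. Both sides of a braid relation are positive words for a simple braid. So this rule is consistent, and has the stated property, once we know that it gives $e(h)\to e(h')$ along every such word.

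We argue by induction on the length. Let $e\to e'\to e''$, where the last step is a generator. A generator can be performed so that one of the two vertical half-lines issuing from the free point meets no puncture. It therefore leaves one end unchanged, and $e''_j=e'_j$ for all $j$ of one parity. For $j$ of the other parity,
$$e_j\le e''_j<e'_{j+1}<e_j+1,$$
and (∗) forces $e''_j<e_{j+1}$. Thus $e\to e''$.

Finally, let $\Phi_g$ be the lift with $\Phi_ge(1)=e(g)$. It preserves the relation $\to$, so $\Phi_ge(h)=e(gh)$ for all $h$. ∎

Represent $p\in\mathsf P(\beta)$ by $g\in\mathcal G(C_0,C_0)$. Let $\Gamma$ be the centralizer of $g$ in $\Pi$, and put
$$\rho=\lim_{r\to\infty}\Phi_g^r(0)/r,\qquad k=\lceil\rho\rceil,\qquad\Psi=\Phi_g-k.$$
Let $Y\subset\mathbb S$ be the image of
$$\{\xi\in\mathbb R\mid\Psi\xi>\xi\}\cup\{\xi\in\Lambda\mid\Psi\xi=\xi\}.$$
The map $\tilde f_g$ fixes the fixed points of each non-trivial element of $\Gamma$, and hence fixes the limit set $\operatorname{Lim}\Gamma$ pointwise. So $Y$ is disjoint from $\operatorname{Lim}\Gamma$, and we may define
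$$\Sigma_p=(\overline{\mathbb D}\setminus\operatorname{Lim}\Gamma)/\Gamma,\qquad\partial_+\Sigma_p=Y/\Gamma.$$
The space $\Sigma_p$ is a connected oriented surface with boundary, and its fundamental group is $\Gamma$.

**Theorem 5.2.** *For every $\beta\in\mathscr B_m$ and every $p\in\mathsf P(\beta)$,*
$$\vec H_q(p)\cong H_{q-2k+1}(\Sigma_p,\partial_+\Sigma_p;\mathbb Z).$$

The proof occupies the next three subsections.

### 5.2. Reduction to a trace

We use the matrix factorization model for chords of Dyckerhoff and Kapranov [DK]. Let $\mathscr S$ be the following dg category. Its objects are the chords. The group $\mathscr S^i(e,e')$ consists of the $2$-periodic integer sequences $(f_j)$ with $f_j=0$ unless $e_j\le e'_{j+i}$. Upper degree $i$ means homological degree $-i$. For $f$ of degree $i$ put
$$(ff')_j=f_jf'_{j+i},\qquad df=\delta f-(-1)^if\delta,$$
where $\delta$ is the endomorphism of degree one with all entries equal to $1$. We need two properties of $\mathscr S$.

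**(S1)** *$\mathscr S(e,e')$ is acyclic unless $e\to e'[i]$ for some $i$, in which case its cohomology is $\mathbb Z$ in degree $i$. For $i=0$ the generator is $(1,1)$.*

Indeed, without the support condition we would have the exact complex $\cdots\to\mathbb Z^2\to\mathbb Z^2\to\cdots$, whose kernels are spanned alternately by $(1,1)$ and $(1,-1)$. The support condition allows $f_0$ from some degree $i_0$ on, and $f_1$ from some degree $i_1$ on, where $|i_0-i_1|\le1$. The complex is exact if $i_0\ne i_1$, and $i_0=i_1=i$ means precisely that $e\to e'[i]$.

**(S2)** *A set $\mathscr T$ of chords that forms a connected graph with vertex set $\Lambda/\mathbb Z$ generates $\mathscr S$ under shifts and cones.*

Indeed, $e[1]$ represents the shift of $e$. For $a<b<c<a+1$, consider the cone of the morphism $(1,1)$ from $(a,b)$ to $(a,c)$. Cancelling its identity components at $a+\mathbb Z$ shows that it is homotopy equivalent to $(b,c)$. So two sides of a triangle generate the third.

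Let $\Psi$ be an increasing bijection of $\Lambda$ that commutes with translation by $1$. It acts on $\mathscr S$, leaving the integer sequences unchanged. Its *trace* over a set of objects $\mathscr T$ is the Hochschild complex
$$\operatorname{CC}(\mathscr T,\Psi)=\bigoplus_{e^0,\dots,e^r\in\mathscr T}\mathscr S(e^0,e^1)\otimes\dots\otimes\mathscr S(e^{r-1},e^r)\otimes\mathscr S(e^r,\Psi e^0).$$

We use Morita invariance in the following standard form, cf. [BM]. If $\mathscr T$ generates $\mathscr S$, then the maps
$$\mathscr S(e,-)\otimes^{\mathbb L}_{\mathscr T}\mathscr S(-,e')\to\mathscr S(e,e'),\qquad\operatorname{CC}(\mathscr T,\Psi)\to\operatorname{CC}(\mathscr S,\Psi)\tag{5.1}$$
are quasi-isomorphisms. Here $\otimes^{\mathbb L}$ is the bar construction.

The union of the lines $\ell_C$ is a deformation retract of $\mathbb D$, so its preimage in the universal cover is connected. By (S2), the chords $e(h)$ with $h\in T_\eta$ therefore generate $\mathscr S$, for every $\eta$.

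**Lemma 5.3.** *We have $G_p\mathscr A(w)=\tilde{\mathscr A}\otimes_\Gamma\mathbb Z$, where $\tilde{\mathscr A}$ is a bounded below complex of free $\mathbb Z\Gamma$-modules that is $\Gamma$-equivariantly quasi-isomorphic to $\operatorname{CC}(\mathscr S,\Phi_g)$.*

*Proof.* A multisimplex has label $p$ if and only if its product (3.1) equals $h^{-1}gh$ for some $h\in T_1$. This $h$ is unique up to left multiplication by $\Gamma$. Let $\tilde{\mathscr A}$ be generated by the generators of $G_p\mathscr A(w)$ together with a choice of $h$. Multiplying $h$ successively by the factors of (3.1) turns such a generator into a sequence of morphisms leading from $h$ to $gh$.

For a letter $u$, put $M_u(h,h')=\mathbb Z$ if $h^{-1}h'$ has the form $u[C,C']$, and $M_u(h,h')=0$ otherwise. Then $A=M_{1^+}$ is a linear category on each $T_\eta$, and each $M_u$ is a bimodule. The product of two generators is the generator whenever the target group is non-zero. This is exactly the condition that deleting a chamber does not lower the label.

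Hence $\tilde{\mathscr A}$ is the cyclic bar construction of $M_{u_1},\dots,M_{u_d}$, closed up by $g$ and lowered in degree by $\nu(w)$, with one modification. At an open junction we divide by the terms that come from $E^\infty$.

Let $W_s$ be the quotient of $A\otimes^{\mathbb L}_AM_{s^-}$ by these terms. The map $M\otimes^{\mathbb L}_AA\to M$ is a quasi-isomorphism for every module $M$. So we may use ordinary bar constructions at all junctions, provided we replace each $M_{s^-}$ by $W_s$.

Let $\mathscr S(\eta,\eta')$ be the restriction of $\mathscr S$ to $T_\eta\times T_{\eta'}$. By Lemma 5.1 and (S1), the cohomology of $\mathscr S(\eta,\eta s)$ is $M_{s^+}$, concentrated in degree zero. Truncation gives quasi-isomorphisms
$$M_{s^+}\longleftarrow\tau^{\le0}\mathscr S(\eta,\eta s)\longrightarrow\mathscr S(\eta,\eta s),$$
compatible with products. From now on we regard all bimodules as bimodules over the categories $\tau^{\le0}\mathscr S(\eta,\eta)$.

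For negative letters we use move (d). The value of $M_{s^+}\otimes^{\mathbb L}W_s$ at $(h,h')$ has the reduced homology of $K_D/K_{D'}$, where $D=\{g'\le h^{-1}h'\}$ and $D'=\{g'<h^{-1}h'\}$. By Lemma 3.3 this vanishes unless $h^{-1}h'=[C,C']$, and then it is $\tilde H_1(K)=\mathbb Z$. Both actions of $A$ are induced by the identity of $K$. So the homology is the bimodule $A$ in degree one, and truncation gives $M_{s^+}\otimes^{\mathbb L}W_s\simeq A[1]$. By (5.1),
$$W_s\simeq\mathscr S(\eta,\eta s^{-1})\otimes^{\mathbb L}M_{s^+}\otimes^{\mathbb L}W_s\simeq\mathscr S(\eta,\eta s^{-1})[1].$$

By (5.1) again, the tensor product along the whole word is $\mathscr S(1,\beta)[\nu(w)]$. All maps used commute with $\Pi$. Closing up by $g$ and lowering the degrees gives
$$\tilde{\mathscr A}\simeq\operatorname{CC}(T_1,\Phi_g)\simeq\operatorname{CC}(\mathscr S,\Phi_g),$$
equivariantly for $\Gamma$. ∎

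### 5.3. The trace of a circle map

Let $\Psi$ be an increasing homeomorphism of $\mathbb R$ that preserves $\Lambda$ and commutes with translation by $1$. Let $\operatorname{Att}(\Psi)$ be the quotient of $\{a\in\Lambda\mid a\le\Psi a\}$ by the equivalence relation generated by
$$a\sim a+1,\qquad a\sim b\ \text{ for }a\le b\le\Psi a.$$

**Lemma 5.4.** *Suppose that the translation number of $\Psi$ lies in $(-1,0]$. Then $\operatorname{CC}(\mathscr S,\Psi)$ has the homology of the augmentation $\mathbb Z[\operatorname{Att}(\Psi)]\to\mathbb Z$, placed in homological degrees $0$ and $-1$. The isomorphism is equivariant for increasing bijections of $\Lambda$ that commute with $\Psi$ and with translation by $1$.*

*Proof.* *Step 1: a supertrace.* For $f\in\mathscr S^0(e,\Psi e)$ put
$$\operatorname{str}f=f_0[e_0]-f_1[e_1]\in\mathbb Z[\operatorname{Att}(\Psi)].$$
Let $f\in\mathscr S^i(e,e')$ and $f'\in\mathscr S^{-i}(e',\Psi e)$. If $f_jf'_{j+i}\ne0$, then $e_j\le e'_{j+i}\le\Psi e_j$, so $[e_j]=[e'_{j+i}]$. Hence
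$$\operatorname{str}(ff')=(-1)^i\operatorname{str}(f'\,\Psi f).$$
Taking $f=\delta$ shows that $\operatorname{str}$ also vanishes on the image of $d$. Extended by zero, it is therefore an equivariant chain map $\operatorname{CC}(\mathscr S,\Psi)\to\mathbb Z[\operatorname{Att}(\Psi)]$.

*Step 2: a small model.* Choose $a\in\Lambda$, with $a\le\Psi a$ if possible, and let $J=\Lambda\cap(a,a+1)$. The chords $(a,b)$, $b\in J$, generate $\mathscr S$ by (S2). By (S1), the morphisms $(1,1)$ define a quasi-equivalence from the linearized poset $J$ to the full subcategory on these chords.

The trace is thus computed by a double complex. Its $i$-th column is the sum of the chain complexes of two simplicial complexes $\Delta^i_0$ and $\Delta^i_1$. These consist of the chains $b_0<\dots<b_r$ in $J$ for which $f_0$, respectively $f_1$, is allowed:

| | $\Delta^i_0$ | $\Delta^i_1$ |
|---|---|---|
| $i=2j$ | $a\le\Psi a+j$ | $b_r\le\Psi b_0+j$ |
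| $i=2j+1$ | $a\le\Psi b_0+j$ | $b_r\le\Psi a+j+1$ |

All components of these complexes are contractible. Three of the four conditions define a simplex or the empty set. For the remaining one, the least vertex of a finite full subcomplex is either isolated or has a simplex as its link, and can then be collapsed away.

The complexes are empty for $i\ll0$ and are the full simplex for $i\gg0$. After dividing out an acyclic tail, only finitely many columns remain. So we may replace each $\Delta^i_j$ by $H_0(\Delta^i_j)$.

*Step 3: the case $a\le\Psi a$.* The translation number is then zero, so $|\Psi\xi-\xi|<1$ for all $\xi$. The complexes are empty for $i\le-2$. They are the full simplex for $i\ge1$, and so is $\Delta^0_0$. The complex $\Delta^0_1$ has one component $c$ for each element of $\operatorname{Att}(\Psi)\setminus\{[a]\}$.

If $\Psi a=a$, there are no further components, and the column $i=-1$ is empty. If $\Psi a>a$, there are two further components $c_-\ni\Psi a$ and $c_+\ni\Psi^{-1}a+1$. They are distinct, because a fixed point of $\Psi$ lies between them. In this case the column $i=-1$ contributes $\mathbb Z^2$, and its basis is mapped to the elements $(1,c_\pm)$ of $H_0(\Delta^0_0)\oplus H_0(\Delta^0_1)$.

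In both cases the homology lies in degree zero, and is free on the cycles $(1,c)$. Since $\operatorname{str}(1,c)=[a]-[c]$, the supertrace identifies it with the kernel of the augmentation.

*Step 4: the case $\operatorname{Att}(\Psi)=\varnothing$.* Now $b-1<\Psi b<b$ for all $b\in\Lambda$. The complexes are empty for $i\le0$, and are non-empty and connected for $i\ge1$. For $\Delta^2_1$ this uses that the orbits of $\Psi+1$ tend to $+\infty$. So the homology is $\mathbb Z$, in homological degree $-1$. It remains to show that the action on it is trivial.

Since $\Psi<\mathrm{id}$ on $\Lambda$, there is an equivariant inclusion $\operatorname{CC}(\mathscr S,\Psi)\subset\operatorname{CC}(\mathscr S,\mathrm{id})$. The supertrace of $\mathrm{id}$ vanishes on this subcomplex. The two small models agree for $i\ge1$. Hence the quotient has homology $\mathbb Z\oplus\mathbb Z[J]$ in degree zero, which the supertrace identifies with $\mathbb Z[\Lambda/\mathbb Z]$. We obtain an equivariant exact sequence
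$$0\to H_0\operatorname{CC}(\mathscr S,\mathrm{id})\to\mathbb Z[\Lambda/\mathbb Z]\to H_{-1}\operatorname{CC}(\mathscr S,\Psi)\to0.$$
By Step 3 the first term is the kernel of the augmentation. So the last term is the trivial module. ∎

### 5.4. The homology of a class

*Proof of Theorem 5.2.* Since $\Phi_ge=(\Psi e)[2k]$, the trace of $\Phi_g$ is the trace of $\Psi$, raised in homological degree by $2k$.

We claim that $\operatorname{Att}(\Psi)=\pi_0Y$, and that the components of $Y$ are points and open arcs. If $\rho\notin\mathbb Z$, then $\Psi<\mathrm{id}$ and both sets are empty. Let $\rho\in\mathbb Z$. As $f_\beta$ is the identity on $\partial\mathbb D$, a lift of $\partial\mathbb D$ that contains a fixed point of $\tilde f_g$ is fixed pointwise. So the fixed points of $\Psi$ in $\Lambda$ give isolated points of $Y$, and each gives its own element of $\operatorname{Att}(\Psi)$.

The other components of $Y$ are open arcs between fixed points. Each contains a whole lift of $\partial\mathbb D$, and hence points of $\Lambda/\mathbb Z$. These points are all equivalent, since the orbits of $\Psi$ run from one end of the arc to the other. This proves the claim.

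By Lemmas 5.3 and 5.4, the homology of $\tilde{\mathscr A}$ is a single $\Gamma$-module. It is $\tilde H_0(Y)$ in degree $2k$ if $Y\ne\varnothing$, and $\mathbb Z$ in degree $2k-1$ otherwise. The singular complex of $(\overline{\mathbb D}\setminus\operatorname{Lim}\Gamma,Y)$, raised in degree by $2k-1$, has the same homology.

Both are bounded below complexes of free $\mathbb Z\Gamma$-modules with homology in one degree. They are therefore homotopy equivalent over $\mathbb Z\Gamma$. Taking coinvariants gives the theorem. ∎

**Corollary 5.5.** *Each $\vec H_*(p)$ is free abelian and lies in at most two consecutive degrees. Consequently:*

1. *The homotopy index $X_{\{q\le p\}}(w)/X_{\{q<p\}}(w)$ is stably a wedge of spheres.*
2. *$\mathscr A(\beta)$ is equivalent to a strict complex $\bigl(\bigoplus_p\vec H_*(p),\,d\bigr)$ over $\mathbb Z$. Up to filtered isomorphism, this complex depends only on the conjugacy class of $\beta$.*

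*Proof.* The groups are finitely generated, because $G_p\mathscr A(w)$ is. The components of $\partial_+\Sigma_p$ are points, open arcs and boundary circles. The group $H_0(\Sigma_p,\partial_+\Sigma_p)$ is $\mathbb Z$ if $\partial_+\Sigma_p$ is empty, and is zero otherwise. The group $H_2(\Sigma_p,\partial_+\Sigma_p)$ embeds in $H_1(\partial_+\Sigma_p)$.

Let $\hat\Sigma$ be the oriented surface obtained by capping off the circles of $\partial_+\Sigma_p$. There is an exact sequence
$$0\to H_1(\hat\Sigma)\to H_1(\Sigma_p,\partial_+\Sigma_p)\to H_0(\partial_+\Sigma_p),$$
so the middle group is torsion free as well.

A finite spectrum with free homology in two consecutive degrees is a wedge of spheres, which gives (1). Statement (2) follows from Theorem 3.5 and Lemma A.1(2). ∎

**Remark 5.6.** Let $\beta$ be pseudo-Anosov, and let $p$ be the class of an interior fixed point with $r$ prongs. Then $\Gamma$ is trivial. If the prongs are not rotated, $\tilde f_g$ has $2r$ fixed points on $\mathbb S$, alternately attracting and repelling, cf. [HT]. In this case $\vec H_*(p)=\mathbb Z^{r-1}$ in degree $2\rho$. If the prongs are rotated, there are no fixed points on $\mathbb S$, and $\vec H_*(p)=\mathbb Z$ in degree $2\lceil\rho\rceil-1$.

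## 6. Two examples

For $n=1$ number the chambers $0,\dots,m$ from the bottom. In $\sigma_j^+[a,b]$ the free strand has $|a-b|$ crossings, unless $a=b=j$, in which case it has two.

### 6.1. A braid of mixed sign

The braid $\sigma_1\sigma_2^{-1}\in\mathscr B_3$ is proper and is not conjugate to a positive braid. Corollary 4.3 gives the square $[0,4]^2$ relative to two opposite sides, with degrees lowered by one. The crossing number is $2$ on the top cell $(1,1)$, is $-2$ on $(2,2)$, and is $0$ on all others.

There are three classes $p_-<p_0<p_+$. The first contributes a closed square, and the last an open square. The middle one contributes an annulus relative to three disjoint contractible sets. The strict complex is therefore
$$0\to\mathbb Z\langle p_+\rangle\to\mathbb Z^3\langle p_0\rangle\to\mathbb Z\langle p_-\rangle\to0,$$
in degrees $1,0,-1$. Its total homology is $\mathbb Z$ in degree zero.

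### 6.2. The grading by positive classes

The pure tessellar phase diagram of [SV] is the poset of positive conjugacy classes of relative braids with non-zero homology. Each class is marked with its Poincaré polynomial, which records its lap number.

**Proposition 6.1.** *The proper positive braids $\sigma_1^3\sigma_3\sigma_5$ and $\sigma_1\sigma_3^3\sigma_5$ are conjugate in $\mathscr B_6$, but their pure tessellar phase diagrams are not isomorphic.*

*Proof.* The braids are conjugate by $\sigma_2\sigma_1\sigma_3\sigma_2$. Use the words $(\sigma_1\sigma_3\sigma_5)^+\sigma_j^+\sigma_j^+$ with $j=1$ and $j=3$. The top cells of lap number zero are $(c,c,c)$ for $c=0,2,4,6$.

A top cell of lap number one has its entries in $\{c,c-1\}$ or in $\{c,c+1\}$, for some odd $c$. If $c=j$, then exactly one entry equals $c$. Such a cell meets the cells of lap number zero in a single facet, and contributes no homology.

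If $c\ne j$, these cells are all connected to $(c,c,c)$ and form a single class. This class lies above exactly two classes of lap number zero, namely those at $c-1$ and $c+1$. Since it joins them, its first homology is non-zero.

Positive conjugacy preserves the set of Artin generators that occur in a word. So it does not identify classes belonging to different values of $c$.

Each diagram thus has exactly two elements of lap number one. For $j=1$ they belong to $c=3,5$, and they have a common lower bound. For $j=3$ they belong to $c=1,5$, and they have none. ∎

In $\mathsf P(\beta)$ the four classes of lap number zero coincide, since an unlinked strand can be carried around the skeleton.

## 7. Postlude

**Floer theory.** Our construction is combinatorial. We have not compared $\mathscr A_\theta(\beta)$ with a Floer complex filtered by relative braid classes.

**Several free strands.** Theorems 3.5 and 4.2 hold for all $n$, whereas Theorem 5.2 concerns $n=1$. We do not have a closed formula for $n\ge2$. The differential between different classes can be computed from Definition 3.1 or Corollary 4.3, but we do not describe it in terms of the circle at infinity.

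**Markov moves.** The module itself is not a knot invariant. The braids $\sigma_1\in\mathscr B_2$ and $\sigma_1\sigma_2^{-1}\in\mathscr B_3$ both close up to the unknot, and their strict complexes have ranks $3$ and $5$. Stabilizations of both signs are now within the scope of the invariant, so one may ask which part of it they preserve.

## Appendix. Homotopical and algebraic tools

We use three standard facts, cf. [GJ, M]. By convention $X/\varnothing=X_+$.

**(H1)** A map of multisimplicial sets, pointed or not, is a weak equivalence if it is one for each fixed choice of degrees in some of the directions.

**(H2)** A map between finite unions of simplicial subsets is a weak equivalence if it is one on all corresponding intersections of members. A weak equivalence of pairs induces a weak equivalence of quotients.

**(H3)** A union of faces of a finite hyperplane arrangement is naturally weakly equivalent to the nerve of its face poset. This is McCord's theorem, since the preimage of each principal up-set is star-shaped.

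A complex of free abelian groups $C=\bigoplus_{p\in\mathsf P}G_pC$ is *$\mathsf P$-graded* if $d\,G_pC\subset C_{\le p}:=\bigoplus_{q\le p}G_qC$. Maps and homotopies are *filtered* if they preserve all $C_{\le p}$. The complex is *strict* if the differential induced on each $G_pC$ is zero.

**Lemma A.1.** *Let $C$ and $C'$ be bounded below $\mathsf P$-graded complexes.*

1. *If the functors $p\mapsto C_{\le p}$ and $p\mapsto C'_{\le p}$ are connected by natural quasi-isomorphisms, then $C$ and $C'$ are filtered chain homotopy equivalent.*
2. *If each $C_{\le p}$ is finitely generated and each $H_*(G_pC)$ is free, then $C$ is filtered chain homotopy equivalent to a strict complex. The latter is unique up to filtered isomorphism.*

*Proof.* (1) Both functors are bounded below complexes of sums of representable functors $\mathsf P\to\mathbf{Ab}$, which are projective. They are therefore homotopy equivalent. Natural transformations between them are the same as filtered maps.

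(2) Each $G_pC$ deformation retracts onto its homology. The remaining part of $d$ strictly lowers the grading, so the series in the homological perturbation lemma terminate on each element. This gives a strict complex. A filtered homotopy equivalence between strict complexes is an isomorphism on each $G_p$, and hence on each of the finitely generated subcomplexes $C_{\le p}$. ∎
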